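\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ew}{\varepsilon}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\BCA}{\textsf{BCA}}
\newcommand{\ICA}{\textsf{ICA}}

\title{\bfseries Generation of Bernoulli traces in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernoulli measures are the memoryless distributions on the infinite traces of a trace monoid. The known exact generators for these measures are efficient on special dependence graphs, and may need time exponential in the size of the alphabet on the others.

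We give an exact incremental generator for every Bernoulli measure on every trace monoid. Given access to the digits of the parameters, it outputs its $k$-th letter after an expected delay polynomial in $k$ and in the size of the input. The uniform measure is generated exactly from the dependence graph alone, in polynomial time with high probability.

The generator rests on a fully polynomial randomized approximation scheme for the number of traces of a given length. This scheme also yields an exact uniform sampler for these traces, and polynomial time approximations of the smallest root of the M\"obius polynomial and of the independence polynomial throughout Shearer's region.
\end{abstract}

\section{Introduction}

A trace is a word considered up to the commutation of certain pairs of letters. It describes one execution of a concurrent system, with no arbitrary order imposed on independent actions. To test such a system at random, one wants to draw long traces uniformly. Drawing a word uniformly does not achieve this, because traces have widely different numbers of representatives.

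Abbes and Mairesse~\cite{AM} defined the appropriate distributions on infinite traces. A \emph{Bernoulli measure} gives a weight to each letter, and the probability that the random trace begins with $x$ is the product of the weights of the letters of~$x$. For the \emph{uniform measure} all weights equal~$p_0$, the root of smallest modulus of the M\"obius polynomial of the monoid.

Abbes~\cite{Ab} showed that every Bernoulli measure can be simulated incrementally when the dependence graph is a path or a ring. He left open the case of a general graph, and asked whether $p_0$ can be approximated in polynomial time although the M\"obius polynomial is hard to compute. Abbes and Jug\'e~\cite{AJ} then obtained an exact incremental generator for all irreducible monoids, with $p_0$ as an input. One version of it may need exponentially many precomputed values, and the other may have an exponentially small rate of production. They obtain good bounds for chordal graphs and for graphs of bounded tree-width.

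We remove these exponential costs for all graphs. Let $n$ be the size of the alphabet, and assume for this summary that the weights are described with polynomial precision.
\begin{enumerate}
\item Every Bernoulli measure can be generated exactly, letter by letter, with expected delay $\poly(n,k)$ before the $k$-th letter, given access to the digits of its weights. For the uniform measure nothing is needed but the graph; the law is still exact, and $k$ letters are produced in time $\poly(n,k,1/\ew)$ with probability at least $1-\ew$ (Theorem~\ref{thm:main}).
\item The traces of length $k$ can be counted with relative error $\ew$ in randomized time $\poly(n,k,1/\ew)$, and sampled exactly uniformly in expected time $\poly(n,k)$ (Theorems~\ref{thm:count} and~\ref{thm:exact}).
\item The root $p_0$ can be approximated with relative error $\ew$ in randomized time $\poly(n,1/\ew)$ (Theorem~\ref{thm:root}). This answers the question of~\cite{Ab} for randomized algorithms.
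\end{enumerate}
Our algorithms are sequential, whereas those of~\cite{Ab} are distributed, and the degrees of our polynomials are large.

The M\"obius polynomial is, up to signs, the independence polynomial of the dependence graph. On graphs of maximum degree $d$, Harvey, Srivastava and Vondr\'ak~\cite{HSV} approximate the latter deterministically, at points of Shearer's region with slack~$\alpha$, in time $(n/\ew\alpha)^{O(\log d/\sqrt\alpha)}$. They test membership in this region in time $(n/\alpha)^{O(\sqrt{n/\alpha}\log d)}$, and they ask for the optimal dependence on~$\alpha$. With randomness, we solve both problems in time polynomial in $n$ and $1/\alpha$, for all degrees (Corollary~\ref{cor:shearer}). In another direction, de~Colnet, Meel and Mathur~\cite{CMM} approximately count the traces that meet a regular language. Their alphabet is fixed, while ours is part of the input.

Several ingredients are borrowed. The combinatorics is that of Cartier and Foata~\cite{CF} and of Viennot~\cite{Vi}. Counting and sampling are linked as in Jerrum, Valiant and Vazirani~\cite{JVV}. The use of a few stored samples to estimate exponentially many quantities comes from the approximation schemes for automata~\cite{ACJR} and for network reliability~\cite{FG}. Exactness is obtained with the correction step of~\cite{GLMP} and with Bernoulli factories~\cite{KO,DHKN}. What we add is, first, the observation that polynomially many random pyramids suffice to count the traces with any prescribed set of possible first letters. Second, we describe Bernoulli measures by a Markov chain whose transitions can be evaluated at a polynomial distance from the singularity of the growth series.

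\medskip
\emph{Outline.}\quad Section~\ref{sec:ill} shows our two algorithms at work on a ring. Section~\ref{sec:prel} gathers the preliminaries. Section~\ref{sec:bca} describes and analyzes the Bootstrap Counting Algorithm (\BCA). Section~\ref{sec:exact} derives from it exact samplers of finite traces. Section~\ref{sec:ica} is devoted to the Incremental Cone Algorithm (\ICA) and to the main theorem. Section~\ref{sec:persp} treats the independence polynomial and lists the remaining questions.

\section{Illustrating the \BCA\ and the \ICA}
\label{sec:ill}

We use the ring with four letters $a_0<a_1<a_2<a_3$, in which the only commutations are $a_0a_2=a_2a_0$ and $a_1a_3=a_3a_1$. Here $p_0=1-\sqrt2/2$.

\subsection{Illustrating the Bootstrap Counting Algorithm}

Call a trace a \emph{cone} if it can begin with only one letter, its root. There are $1$, $3$ and $10$ cones with root $a_0$ and of lengths $1$, $2$ and~$3$.

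Let $T=\{a_0,a_2\}$. Give to each cone with root in $T$ the weight $1/r$, where $r$ is its number of occurrences of letters of~$T$. The total weights in lengths $1$, $2$, $3$ are $2$, $5$, $38/3$, and
\[
\exp\bigl(2z+5z^2+\tfrac{38}3z^3+\cdots\bigr)=1+2z+7z^2+24z^3+\cdots
\]
counts the traces that can only begin with a letter of~$T$.

The weights $1/r$ lie between $1/j$ and $1$ for cones of length~$j$. Hence a small random sample of cones estimates their total accurately, and one sample serves all the sets $T$ at once. These estimates allow us to sample longer cones, and the process repeats.

\subsection{Illustrating the Incremental Cone Algorithm}

The \ICA\ writes a uniform infinite trace as a product of cones. It remembers the number of letters written, and the set $T$ of letters that may continue the current cone.

Suppose that the first letter is~$a_0$, so that $T=\{a_0,a_1,a_3\}$. There are seven possible moves: continue the cone with a letter of~$T$, or open a new cone with any of the four letters. Continuing with $a_1$ has weight $p_0\int_0^1\lambda\,d\lambda$, and each other move has weight $p_0\int_0^1\lambda(1-\lambda p_0)\,d\lambda$.

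In general the integrand involves the M\"obius polynomial of a sub-alphabet, which we cannot compute. We shall choose the move with exactly the right probability all the same.

\section{Preliminaries on trace monoids}
\label{sec:prel}

\subsection{Traces, valuations and Bernoulli measures}

\subsubsection{Traces}

Let $\Sigma$ be a totally ordered alphabet of size $n\geq1$, and let $I$ be a symmetric and irreflexive relation on~$\Sigma$. The trace monoid is $\M=\langle\Sigma\mid ab=ba,\ (a,b)\in I\rangle$. We put $D(a)=\{b:(a,b)\notin I\}$, a set which contains~$a$. The submonoid generated by $S\subseteq\Sigma$ is denoted by~$\langle S\rangle$.

We use the following standard facts~\cite{CF,Vi}. The monoid $\M$ is cancellative. A trace $x$ is a labeled partial order of $|x|$ \emph{pieces}, in which pieces with equal labels are comparable. The prefixes of~$x$, that is, its left divisors $y\leq x$, correspond bijectively to the downward closed sets of pieces. In particular a trace has at most $(k+1)^n$ prefixes of length~$k$. The set $\min(x)=\{a\in\Sigma:a\leq x\}$ of labels of minimal pieces satisfies
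\begin{equation}\label{eq:min}
\min(a\cdot y)=\{a\}\cup\bigl(\min(y)\setminus D(a)\bigr),\qquad
\min(x\cdot y)\subseteq\min(x)\cup\min(y).
\end{equation}
The \emph{height} of a piece is the largest cardinality of a chain ending with it. At most $n$ pieces have a given height.

For $T\subseteq\Sigma$, let $|x|_T$ be the number of pieces with label in~$T$. We put $\M(T)=\{x:\min(x)\subseteq T\}$, and $\M_k(T)=\{x\in\M(T):|x|=k\}$.

\subsubsection{Valuations}

A \emph{valuation} is a morphism $w$ from $\M$ to the multiplicative positive reals. We write $w(E)=\sum_{x\in E}w(x)$, and $\lambda w$ for the valuation $x\mapsto\lambda^{|x|}w(x)$. Our basic quantities are
\[
A_k(T)=w\bigl(\M_k(T)\bigr),\qquad Z_T(z)=\sum_{k\geq0}A_k(T)z^k .
\]
The M\"obius polynomial of $S\subseteq\Sigma$ is $\mu_S(w)=\sum_c(-1)^{|c|}w(c)$, where $c$ ranges over the products of distinct, pairwise commuting letters of~$S$. By~\cite{CF},
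\begin{equation}\label{eq:CF}
\sum_{x\in\langle S\rangle}w(x)z^{|x|}=\frac1{\mu_S(zw)} .
\end{equation}

Let $\rho(w)$ be the radius of convergence of~$Z_\Sigma$. It is the smallest modulus of a root of $z\mapsto\mu_\Sigma(zw)$, and it is at least $1/W$, where $W=\sum_aw(a)$. Thus $p_0=\rho(1)$. We call $w$ \emph{critical} if $\rho(w)=1$.

\subsubsection{Bernoulli measures}

An infinite trace is the least upper bound of an increasing sequence of traces. Its finite prefixes are the prefixes of the terms of the sequence. A random infinite trace $\xi$ follows the \emph{Bernoulli measure} with valuation $f$ if $\pr(x\leq\xi)=f(x)$ for all $x\in\M$. These values determine the law of~$\xi$~\cite{AM}.

The valuation $f$ is then critical, because the mean number of prefixes of $\xi$ of length $k$ lies between $1$ and $(k+1)^n$. Lemma~\ref{lem:poisson} will show that, conversely, every critical valuation defines a Bernoulli measure.

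\subsection{Cones}

A \emph{cone} is a trace with exactly one minimal piece, the label of which is its \emph{root}. Cones are Viennot's pyramids, turned upside down with respect to~\cite{Ab,AJ}. Let $\C$ be the set of cones, and $\C_{a,j}$ the set of those with root $a$ and length~$j$. For $a\in T$ we put
\[
T^a=D(a)\cup\{b\in T:b>a\}.
\]

The next lemma collects classical decompositions. Point~1 is the lexicographic normal form~\cite{AK}. Point~3, and point~2 for $T=\Sigma$, are in~\cite{Vi}. The form given to point~2 is the one suited to sampling.

\begin{lemma}\label{lem:dec}
Let $T\subseteq\Sigma$.
\begin{enumerate}
\item For $k\geq1$, the set $\M_k(T)$ is the disjoint union of the sets $a\cdot\M_{k-1}(T^a)$ for $a\in T$. Moreover $\C_{a,j}=a\cdot\M_{j-1}(D(a))$.
\item $Z_T(z)=\exp\bigl(\sum_{j\geq1}B_j(T)z^j\bigr)$, where
$\displaystyle B_j(T)=\sum_{a\in T}\sum_{P\in\C_{a,j}}\frac{w(P)}{|P|_T}$.
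\item $Z_T(z)=\mu_{\Sigma\setminus T}(zw)\,Z_\Sigma(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For point~1, sort the traces according to the least letter $a$ of $\min(x)$ and apply~\eqref{eq:min}. The description of $\C_{a,j}$ also follows from~\eqref{eq:min}.

For point~2, let $x\in\M(T)$ have a marked piece with label in~$T$. The pieces above the marked one, itself included, form a cone $P$ with root in~$T$, and $x=x'\cdot P$ with $x'\in\M(T)$. Conversely, any such pair $(x',P)$ gives a trace of $\M(T)$ by~\eqref{eq:min}, in which we mark the minimal piece of~$P$. These two maps are inverse to each other. So the series $F(u)=\sum_{x\in\M(T)}w(x)z^{|x|}u^{|x|_T}$ satisfies
\[
uF'(u)=F(u)\sum_{a\in T}\sum_{j\geq1}\sum_{P\in\C_{a,j}}w(P)z^ju^{|P|_T}.
\]
Since $F(0)=1$, integrating $F'/F$ over $[0,1]$ gives the result.

For point~3, every trace factors uniquely as $y\cdot x$ with $y\in\langle\Sigma\setminus T\rangle$ and $x\in\M(T)$: the factor $x$ must be the upward closure of the pieces with label in~$T$. We conclude with~\eqref{eq:CF}.
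\end{proof}

Point~2, applied to the monoid $\langle S\rangle$ with $T=S$, gives
\begin{equation}\label{eq:log}
-\log\mu_S(\lambda w)=\sum_{P\in\C\cap\langle S\rangle}\frac{\lambda^{|P|}w(P)}{|P|}
\qquad\text{for }0\leq\lambda<\rho(w).
\end{equation}

\begin{lemma}\label{lem:growth}
With $\rho=\rho(w)$, one has $\rho^{-k}\leq A_k(\Sigma)\leq(k+1)^n\rho^{-k}$ and $w(\C_{a,j})\leq\rho^{-j}$.
\end{lemma}

\begin{proof}
Every trace of length $i+j$ is a product of traces of lengths $i$ and~$j$. So $A_k(\Sigma)$ is submultiplicative, and the lower bound is Fekete's lemma.

For $s<\rho$, let $X$ be a finite trace with law proportional to~$sw$. By cancellativity $\pr(x\leq X)=s^{|x|}w(x)$. Hence $s^kA_k(\Sigma)$ is the mean number of prefixes of $X$ of length~$k$, which is at most $(k+1)^n$. Let $s$ tend to~$\rho$.

Finally, $(P,P')\mapsto P\cdot P'$ maps $\C_{a,i}\times\C_{a,j}$ into~$\C_{a,i+j}$. It is injective, since $P'$ is the upward closure of a piece labeled~$a$, and these closures have distinct sizes. Thus $w(\C_{a,j})^m\leq(mj+1)^n\rho^{-mj}$ for all~$m$, and we let $m$ tend to infinity.
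\end{proof}

\subsection{Computational conventions}

Time is counted in bit operations, and the source of randomness is a sequence of fair bits. The pair $(\Sigma,I)$ is part of the input, and the polynomials hidden in $\poly(\cdot)$ are universal. We write $u=e^{\pm\gamma}v$ for $e^{-\gamma}v\leq u\leq e^\gamma v$.

For a rational valuation, $\ell$ bounds the bit length of the weights of the letters. Multiplying all weights by a common denominator rescales $A_k(T)$ and $\rho$ by known factors, so we may assume that the weights are integers. Then $1\leq A_k(T)\leq W^k$ for $T\neq\emptyset$.

If a real number in $[0,1]$ can be computed within $2^{-i}$ in time polynomial in~$i$, a coin with that bias can be flipped in expected polynomial time. One compares the number with a uniform variable whose digits are drawn on demand.

\section{The Bootstrap Counting Algorithm}
\label{sec:bca}

\subsection{Description of the \BCA}

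\subsubsection{Descent}

Suppose that we have positive estimates $\hA_i(U)$ of $A_i(U)$, for $i<k$ and $U\neq\emptyset$, with $\hA_0(U)=1$. Algorithm~\ref{alg:descent} then draws an element of~$\M_k(T)$.

\begin{algorithm}[ht]
\caption{Descent}\label{alg:descent}
\begin{algorithmic}[1]
\Require $k\geq0$, $T\neq\emptyset$
\State $x\gets$ the empty trace
\For{$i=k,k-1,\dots,1$}
\State draw $a\in T$ with probability proportional to $w(a)\hA_{i-1}(T^a)$
\State $x\gets x\cdot a$,\quad $T\gets T^a$
\EndFor
\State\Return $x$, and the product $q(x)$ of the probabilities of the draws made
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:dec}, each $x\in\M_k(T)$ is produced by exactly one run, so $q(x)$ is its probability. With exact values, a draw would have probability $w(a)A_{i-1}(T^a)/A_i(T)$, and the product would telescope. Therefore, if $\hA_i(U)=e^{\pm\gamma}A_i(U)$ for all $i<k$ and all~$U$,
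\begin{equation}\label{eq:descent}
q(x)=e^{\pm2\gamma k}\,\frac{w(x)}{A_k(T)} .
\end{equation}

\subsubsection{The table of cones}

Fix a horizon $K\geq1$ and $\ew,\delta\in(0,1)$. Put $\gamma=\min(\ew,1/(10K))$ and $\eta=\gamma/K$. Choose integers $N$ and~$d$, within a constant factor of the following bounds, such that
\[
N\geq24K\eta^{-2}\log(2^{n+1}nK/\delta),\qquad d\geq\log_2(100\,nKW^K).
\]

The \BCA\ (Algorithm~\ref{alg:bca}) fills a table with weighted cones, in order of increasing length. The table defines estimates for every nonempty~$T$, which are evaluated only on request:
\begin{equation}\label{eq:est}
\hB_j(T)=\frac1N\sum_{\substack{(P,V)\text{ in the table}\\|P|=j,\ \text{root in }T}}\frac V{|P|_T},
\qquad
\sum_k\hA_k(T)z^k=\exp\Bigl(\sum_j\hB_j(T)z^j\Bigr).
\end{equation}
The value $\hA_k(T)$ only involves cones of length at most~$k$. It is computed by the recursion $k\hA_k(T)=\sum_{j=1}^kj\hB_j(T)\hA_{k-j}(T)$.

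\begin{algorithm}[ht]
\caption{Bootstrap Counting Algorithm}\label{alg:bca}
\begin{algorithmic}[1]
\For{$j=1,\dots,K$}
\ForAll{$a\in\Sigma$, and $N$ times independently}
\State $(y,q)\gets$ output of Algorithm~\ref{alg:descent} on $(j-1,D(a))$, using the estimates~\eqref{eq:est}
\State add to the table the cone $P=a\cdot y$ with the weight $V=w(P)/q$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Inside the \BCA, the probabilities of each draw are rounded to positive multiples of~$2^{-d}$ with sum~$1$, each moving by at most~$n2^{-d}$. The number $q$ is the product of the rounded probabilities.

\subsection{Analysis of the algorithm}

\begin{theorem}\label{thm:count}
For a rational valuation, the \BCA\ and the evaluation of any $\hA_k(T)$ always take time $\poly(n,\ell,K,1/\ew,\log(1/\delta))$. With probability at least $1-\delta$,
\[
\hA_k(T)=e^{\pm\ew}A_k(T)\qquad\text{for all $k\leq K$ and all nonempty $T\subseteq\Sigma$.}
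\]
\end{theorem}

\begin{proof}
Each $q$ is a positive multiple of~$2^{-dK}$, so each weight $V$ has polynomial bit length, whatever happened in earlier rounds. The table has $nNK$ entries. The estimates~\eqref{eq:est} are thus positive rationals computable in polynomial time, and the time bound follows.

Call round $j$ \emph{good} if $\hB_j(T)=e^{\pm\eta}B_j(T)$ for all nonempty~$T$. By Lemma~\ref{lem:dec}, $A_k(T)$ is a polynomial in $B_1(T),\dots,B_k(T)$ with nonnegative coefficients and degree at most~$k$. Hence, if rounds $1,\dots,k$ are good, $\hA_k(T)=e^{\pm k\eta}A_k(T)=e^{\pm\gamma}A_k(T)$. It remains to show that round $j$ is bad with probability at most $\delta/K$, conditionally on any good outcome of the earlier rounds.

Under this conditioning, every draw has probability at least $1/(2W^K)$ before rounding. Rounding therefore changes it by a factor $e^{\pm1/(40K)}$. Put $c=w(\C_{a,j})$. As $2\gamma K+1/40\leq1/4$, formula~\eqref{eq:descent} shows that the cones stored for $(a,j)$ have weights $V=e^{\pm1/4}c$.

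Fix $T$ containing~$a$. The $N$ variables $V/|P|_T$ are independent and lie in $[0,2c]$. Their mean is exactly
\[
\sum_{P\in\C_{a,j}}\frac{w(P)}{|P|_T}\geq\frac cK ,
\]
because $V$ is $w(P)$ divided by the true probability of drawing~$P$. By the Chernoff bound, their average has relative error more than $\eta/2$ with probability at most $2\exp(-\eta^2N/(24K))\leq\delta/(2^nnK)$. A union bound over the pairs $(a,T)$, followed by summation over $a\in T$, completes the proof.
\end{proof}

The errors of the earlier rounds affect the variance of round~$j$, but not its mean. This is why they do not accumulate.

\subsection{The root of the M\"obius polynomial}

\begin{theorem}\label{thm:root}
Given a rational valuation $w$ and $\ew,\delta\in(0,1)$, one can compute in time $\poly(n,\ell,1/\ew,\log(1/\delta))$ a rational number which is $e^{\pm\ew}\rho(w)$ with probability at least $1-\delta$. In particular this applies to $p_0=\rho(1)$.
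\end{theorem}

\begin{proof}
Choose $k=O\bigl((n/\ew)\log(2n/\ew)\bigr)$ with $(k+1)^{n/k}\leq e^{\ew/2}$. By Lemma~\ref{lem:growth}, $A_k(\Sigma)^{-1/k}=e^{\pm\ew/2}\rho(w)$. Estimate $A_k(\Sigma)$ within $e^{\pm\ew/4}$ by Theorem~\ref{thm:count}, and compute the power $-1/k$ within $e^{\pm\ew/4}$.
\end{proof}

\section{Exact generation of finite traces}
\label{sec:exact}

The \BCA\ fails with a small probability, and we cannot detect its failures. This section removes their effect on the law of the output.

\subsection{Two tools}

\subsubsection{Correction}

Let $h$ and $h^*$ be laws on a finite set, and let $p$ be an integer such that
\begin{equation}\label{eq:corr}
2^p\bigl(h(x)-h^*(x)\bigr)\leq h(x)\qquad\text{for all }x.
\end{equation}
Then $h'=h+2^p(h^*-h)$ is a law, and $h^*=(1-2^{-p})h+2^{-p}h'$. Suppose that $h$ can be sampled in expected polynomial time. Suppose also that computing $h$ and $h^*$ by brute force, and then sampling~$h'$, takes $2^p$ times a polynomial time. Since this is needed with probability~$2^{-p}$, the law $h^*$ can be sampled in expected polynomial time. The idea is that of~\cite{GLMP}.

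\subsubsection{Medians}

Consider an estimator that always halts within $t$ steps, and whose value falls in a given interval with probability at least~$3/4$. For odd~$L$, the median of $L$ independent runs misses the interval with probability at most~$e^{-L/8}$, by Hoeffding's inequality.

This median takes at most $2^t$ values, and its law can be computed exactly in time $2^{O(t)}\poly(L)$. Indeed, it suffices to enumerate the runs of the estimator once and then apply the binomial formula. So the error decreases exponentially with~$L$, while the cost of brute force increases only polynomially. We shall fix $p$ first, and then choose $L$ to obtain~\eqref{eq:corr}.

\subsection{Traces of a given length}

\begin{theorem}\label{thm:exact}
Let $w$ be a rational valuation, let $k\geq0$ and let $T\neq\emptyset$. Each of the following can be done in expected time polynomial in $k$ and in the size of the input.
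\begin{enumerate}
\item Draw $x\in\M_k(T)$ with probability exactly $w(x)/A_k(T)$.
\item Given a rational $R\geq A_k(T)$, flip a coin with bias exactly $A_k(T)/(2R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $k\geq1$ and that the weights are integers, rescaling $R$ accordingly. Put $A=A_k(T)$.

To each pair $(i,U)$ with $1\leq i\leq k$ and $U\neq\emptyset$, attach an independent estimate~$\hA_i(U)$. It is the median of $L$ runs of the \BCA\ with $\ew=1/(20k)$ and $\delta=1/4$, truncated to $[1,W^k]$, and it is drawn only when needed. All these estimates are accurate within $e^{\pm\ew}$, except with probability $\beta\leq k2^ne^{-L/8}$.

A \emph{trial} draws fresh estimates and runs Algorithm~\ref{alg:descent} without rounding. It returns the resulting trace $x$ with probability $\min\bigl(1,w(x)/(2Rq(x))\bigr)$, and returns $\bot$ otherwise. For point~1 we take $R=\hA_k(T)$. If the estimates are accurate, \eqref{eq:descent} gives $w(x)/(2Rq(x))\leq e^{0.15}/2<0.6$. In that case each $x$ is returned with probability exactly $w(x)/(2R)$.

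Let $h$ be the law of the result of a trial. There are at most $n^k$ traces~$x$, and the probability of returning a given $x$ depends on at most $nk+1$ estimates. Enumerating their values, we can compute $h$ exactly in time $2^p\poly(L)$, where $p$ is a polynomial in $k$ and the input size that does not depend on~$L$. We take $p$ large enough to cover also the computation of the laws $h^*$ below and the sampling of~$h'$.

\emph{Point 1.}\quad We have $h(x)=c\,w(x)+e(x)$, where $c$ does not depend on~$x$ and $0\leq e(x)\leq\beta$. Let $c'=\max_xh(x)/w(x)$, so that $c\leq c'\leq c+\beta$. Define $h^*(x)=c'w(x)$, with the remaining mass on~$\bot$. Then $h^*\geq h$ on traces, and $h(\bot)-h^*(\bot)\leq\beta W^k$.

Choose $L$ polynomial with $2^p\beta W^k\leq1/4$. Since $h(\bot)\geq0.4(1-\beta)\geq1/4$, condition~\eqref{eq:corr} holds, and we can sample~$h^*$. The result is a trace with probability at least $cA\geq(1-\beta)e^{-0.05}/2\geq1/4$. We repeat until this happens.

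\emph{Point 2.}\quad Record only whether the trial returns a trace. The probability of this event is within $\beta$ of $A/(2R)$, a number in $[1/(2R),1/2]$. Condition~\eqref{eq:corr} holds as soon as $2^{p+2}\beta\leq1/R$, and a polynomial $L$ achieves this.
\end{proof}

\subsection{Sources of cones}

A critical valuation is in general irrational, so we must say how it is given.

\begin{definition}
A valuation $f$ with $\rho(f)\geq1$ is given \emph{by its digits} if we know an integer $\ell$ with $f(a)\geq2^{-\ell}$ for all letters~$a$, and if each $f(a)$ can be read within $2^{-i}$ in time $\poly(\ell,i)$. A critical valuation $f$ is given \emph{by its ratios} if we only know a rational valuation $w$ such that $f=\rho(w)w$.

A random time $\mathsf t$ has \emph{polynomial tails} if $\esp\,\mathsf t^\kappa$ is bounded by a polynomial in the parameters, for a universal constant $\kappa\in(0,1]$.
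\end{definition}

Every valuation with $\rho(f)\geq1$ can be given by its digits, through an oracle. The uniform measure is given by its ratios with $w=1$. By Markov's inequality, a time with polynomial tails is polynomial in the parameters and in $1/\ew$ with probability at least $1-\ew$, for every $\ew>0$.

A \emph{source} for $f$ is a procedure which, on input $(a,j)$, returns each cone $P\in\C_{a,j}$ with probability exactly $f(P)/4$, and returns $\bot$ otherwise. This makes sense because $f(\C_{a,j})\leq1$ by Lemma~\ref{lem:growth}.

\begin{lemma}\label{lem:source}
If $f$ is given by its digits, it has a source with expected time $\poly(n,\ell,j)$. If $f$ is given by its ratios, it has a source whose time has polynomial tails in $n,\ell,j$.
\end{lemma}

\begin{proof}
\emph{Digits.}\quad Choose a rational valuation $g$ with $f(b)\leq g(b)\leq(1+\frac1{2j})f(b)$ for all letters~$b$. Then $g(\C_{a,j})\leq2$. Since $\C_{a,j}=a\cdot\M_{j-1}(D(a))$, Theorem~\ref{thm:exact} with $R=2/g(a)$ provides a coin with bias $g(\C_{a,j})/4$. If it succeeds, draw $P\in\C_{a,j}$ proportionally to~$g$ by the same theorem, and return it with probability $f(P)/g(P)$.

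\emph{Ratios.}\quad Take $w$ with integer weights, and put $\theta=f(\C_{a,j})=\rho(w)^jw(\C_{a,j})$. Then $W^{-j}\leq\theta\leq1$. It suffices to flip a coin with bias $\theta/4$ and, if it succeeds, to draw $P$ proportionally to~$w$. We build this coin from a telescoping series, as is usual for Bernoulli factories~\cite{KO}.

By Theorems~\ref{thm:count} and~\ref{thm:root}, we can estimate $\theta$ within $e^{\pm\ew}$ with probability $3/4$, in time $\poly(n,\ell,j,1/\ew)$. For $i\geq1$, take the median of $L_i$ such estimates with $\ew=2^{-i-4}$, truncate it to $[0,2]$, and multiply it by $1-2^{-i}$. Call the result~$Y_i$, and let $Y_0=0$. Put
\[
\Delta_i=2^{i-2}(Y_i-Y_{i-1}),\qquad\theta_i=\esp\Delta_i .
\]
We shall have $L_i\to\infty$. Hence $\esp Y_i\to\theta$ and $\sum_{i\geq1}2^{-i}\theta_i=\theta/4$.

When its median is accurate, $Y_i$ is within $2^{-i-3}\theta$ of $(1-2^{-i})\theta$. So $\Delta_i\in[\theta/8,\theta/2]$, except with probability $\beta_i$, where $\beta_1\leq e^{-L_1/8}$ and $\beta_i\leq e^{-L_i/8}+e^{-L_{i-1}/8}$ for $i\geq2$. Let $h_i$ be the mean of $\Delta_i$ truncated to $[0,1/2]$. A coin with bias $h_i$ is flipped by drawing~$\Delta_i$. Since $|\Delta_i|\leq2^{i-1}$,
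\[
|\theta_i-h_i|\leq2^i\beta_i,\qquad(1-\beta_i)\,\theta/8\leq h_i\leq1/2 .
\]

Both $h_i$ and $\theta_i$ can be computed exactly in time $2^{p_i}\poly(L_{i-1},L_i)$, where $p_i=\poly(n,\ell,j,2^i)$ does not depend on the $L$'s. Choose $L_i=\poly(n,\ell,j,2^i)$ so that $2^{p_i+i}\beta_i\leq W^{-j}/16$ for all~$i$. Then~\eqref{eq:corr} holds, so $\theta_i\in[0,1]$, and the correction gives a coin with bias~$\theta_i$. Its expected time is at most $(\sigma2^i)^C$, where $\sigma=n+\ell+j$ and $C\geq1$ is universal.

Now draw $i\geq1$ with probability~$2^{-i}$ and flip this coin. The bias is~$\theta/4$. With $\kappa=1/(2C)$, Jensen's inequality bounds $\esp\,\mathsf t^\kappa$ by $\sum_i2^{-i}(\sigma2^i)^{1/2}=O(\sqrt\sigma)$.
\end{proof}

\section{The Incremental Cone Algorithm}
\label{sec:ica}

Throughout this section $f$ is a critical valuation, and the series $Z_T$ refer to~$f$.

\subsection{Bernoulli traces as products of cones}

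\subsubsection{A Poisson process of cones}

Consider the Poisson process on $(0,1)\times\C$ with intensity $f(P)\lambda^{|P|-1}d\lambda$, an analogue for general heaps of the loop soup of a Markov chain~\cite{LJ}. We think of $\lambda$ as a time. By~\eqref{eq:log}, the mass of $(0,\lambda]\times\C$ is $\log Z_\Sigma(\lambda)$. It is finite for $\lambda<1$, and it tends to infinity as $\lambda\to1$ by Lemma~\ref{lem:growth}.

So the points form an infinite sequence $(\lambda_1,P_1),(\lambda_2,P_2),\dots$, with $\lambda_m$ increasing to~$1$. Let $X_\lambda$ be the ordered product of the cones that arrive up to time~$\lambda$, and let $\xi=P_1\cdot P_2\cdots$.

\begin{lemma}\label{lem:poisson}
One has $\pr(x\leq X_\lambda)=\lambda^{|x|}f(x)$ for $x\in\M$ and $\lambda<1$. The trace $\xi$ follows the Bernoulli measure with valuation~$f$.
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_m$ be cones with product~$x$, and put $k_i=|Q_1|+\dots+|Q_i|$. The probability that exactly these cones arrive up to time~$\lambda$, in this order, is
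\begin{equation}\label{eq:seq}
\frac{f(x)}{Z_\Sigma(\lambda)}\int_{0<u_1<\dots<u_m<\lambda}\ \prod_{i=1}^mu_i^{|Q_i|-1}\,du
=\frac{\lambda^{|x|}f(x)}{Z_\Sigma(\lambda)\,k_1\cdots k_m}.
\end{equation}
A nonempty trace $x$ has exactly $|x|$ factorizations $x'\cdot Q$ with $Q$ a cone, one for each piece, as seen in the proof of Lemma~\ref{lem:dec}. By induction on~$|x|$, the sum of $1/(k_1\cdots k_m)$ over all factorizations of $x$ into cones is~$1$.

Thus $\pr(X_\lambda=x)=\lambda^{|x|}f(x)/Z_\Sigma(\lambda)$, and the first claim follows by cancellativity. The events $\{x\leq X_\lambda\}$ increase to $\{x\leq\xi\}$, which gives the second claim.
\end{proof}

\subsubsection{Spelling the cones}

We cannot afford to draw whole cones, since they become very large as $\lambda$ approaches~$1$. We spell them instead, and we integrate out their arrival times.

To spell a cone, write its root $a$ with a flag and set $T=D(a)$. Then repeatedly write the least minimal letter $b$ of what remains, and replace $T$ by~$T^b$. By Lemma~\ref{lem:dec}, if the letters written so far have product~$y$, then the cones whose spelling begins in this way are exactly the $y\cdot u$ with $u\in\M(T)$.

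Spelling $P_1,P_2,\dots$ in turn gives an infinite random word with flags. For $k\geq1$ put
\begin{equation}\label{eq:J}
J_k(T)=\int_0^1\lambda^{k-1}\mu_{\Sigma\setminus T}(\lambda f)\,d\lambda .
\end{equation}
Let $(k,T)$ be the number of letters written and the current set, starting from $(0,\emptyset)$. A \emph{move} from $(k,T)$ is a triple $(a,U,c)$ of one of two kinds:
\begin{align*}
&\text{continuing the cone:}&&a\in T,&&U=T^a,&&c=f(a);\\
&\text{opening a new cone:}&&a\in\Sigma,&&U=D(a),&&c=f(a)/\max(k,1).
\end{align*}

\begin{lemma}\label{lem:chain}
Conditionally on the first $k$ letters and flags, the next move is $(a,U,c)$ with probability proportional to $c\,J_{k+1}(U)$.
\end{lemma}

\begin{proof}
Fix a possible beginning of length $k\geq1$, with product $x$ and current set~$T$. It consists of complete cones $Q_1,\dots,Q_{m-1}$, followed by a nonempty beginning $y$ of an $m$-th cone. Cones with this beginning arrive at time $\lambda$ at the rate $f(y)\lambda^{|y|-1}Z_T(\lambda)$.

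Multiply this rate by the probability~\eqref{eq:seq} for $Q_1,\dots,Q_{m-1}$, and integrate over the arrival time of the $m$-th cone. By point~3 of Lemma~\ref{lem:dec}, the beginning has probability
\[
\frac{f(x)}{k_1\cdots k_{m-1}}\int_0^1\lambda^{k-1}\frac{Z_T(\lambda)}{Z_\Sigma(\lambda)}\,d\lambda
=\frac{f(x)\,J_k(T)}{k_1\cdots k_{m-1}} .
\]
A further letter $a$ multiplies $f(x)$ by $f(a)$ and replaces $J_k(T)$ by~$J_{k+1}(U)$. If it is flagged, it also adds the factor $k_m=k$ to the denominator. For the first letter, the formula gives $f(a)J_1(D(a))$.
\end{proof}

\subsection{Description of the \ICA}

The \ICA\ (Algorithm~\ref{alg:ica}) runs the Markov chain of Lemma~\ref{lem:chain}. Its only nontrivial step is line~3.

\begin{algorithm}[ht]
\caption{Incremental Cone Algorithm}\label{alg:ica}
\begin{algorithmic}[1]
\State $T\gets\emptyset$
\For{$k=0,1,2,\dots$}
\State draw a move $(a,U,c)$ from $(k,T)$ with probability proportional to $c\,J_{k+1}(U)$
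\State output $a$, and set $T\gets U$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsubsection{Two known results}

The first is Gauss--Legendre quadrature on $[0,1]$~\cite{Sz}. For $m\geq1$ there are nodes $\nu_1,\dots,\nu_m$ and weights $\omega_1,\dots,\omega_m$ such that $\int_0^1\phi=\sum_i\omega_i\phi(\nu_i)$ for every polynomial $\phi$ of degree less than~$2m$. They satisfy
\begin{equation}\label{eq:gauss}
(2m+1)^{-2}\leq\nu_i\leq1-(2m+1)^{-2},\qquad m^{-2}\leq\omega_i\leq1 .
\end{equation}
Indeed $\nu_i=(1+x_i)/2$ and $1/\omega_i=(1-x_i^2)\mathcal L_m'(x_i)^2$, where the $x_i$ are the zeros of the Legendre polynomial~$\mathcal L_m$. Bruns' inequality gives $|x_i|\leq\cos(\pi/(2m+1))$, and Bernstein's inequality gives $1/\omega_i\leq m^2$. Nodes and weights can be computed within $2^{-s}$ in time $\poly(m,s)$.

The second is the \emph{fast exponential Bernoulli race} of Dughmi, Hartline, Kleinberg and Niazadeh~\cite{DHKN}. Given $\tau>4$ and $M$ coins with unknown biases $v_1,\dots,v_M$, it draws an index $o$ with probability exactly proportional to~$e^{\tau v_o}$. It uses $O(\tau^4M^2\log(\tau M))$ flips on average. With Huber's linear factory~\cite{Hu} as its doubling step, its auxiliary computations also take expected polynomial time.

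\subsubsection{Drawing a move}

Take $m=k+n$. The integrand of $J_{k+1}(U)$ is a polynomial of degree at most~$m$. With $S=\Sigma\setminus U$, we therefore have the exact formula
\[
c\,J_{k+1}(U)=\sum_{i=1}^mc\,\omega_i\nu_i^k\,e^{-\Lambda(S,\nu_i)},
\qquad\Lambda(S,\nu)=-\log\mu_S(\nu f).
\]
Its terms are positive, and by~\eqref{eq:gauss} they stay at a polynomial distance from the critical value $\lambda=1$.

Call \emph{option} a pair $o$ made of a move and an index~$i$; there are at most $2nm$ options. Put $c_o=c\,\omega_i\nu_i^k$ and $\Lambda_o=\Lambda(S,\nu_i)$. It suffices to draw $o$ proportionally to $c_oe^{-\Lambda_o}$.

If $f$ is given by its ratios, we replace $f(a)$ by $w(a)/W$ in the definition of~$c$, which multiplies all the $c_o$ by the same constant. In both cases $c_o\leq1$, and $\log c_o$ is polynomially bounded and computable to any precision in polynomial time. Choose an integer $\Gamma=\poly(n,\ell,k)$ larger than $4n(2m+1)^2$ and than all the $-\log c_o$.

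We flip a coin with bias $\Lambda(S,\nu)/\Gamma$, for a node~$\nu$, as follows. Draw $b\in\Sigma$ uniformly, draw $j\geq1$ with probability $(1-\nu)\nu^{j-1}$, and call the source on~$(b,j)$. If it returns a cone belonging to $\langle S\rangle$, succeed with probability $4n\nu/((1-\nu)\Gamma j)$, which is at most~$1$. Otherwise fail. By~\eqref{eq:log}, the probability of success is
\[
\sum_{b\in\Sigma}\sum_{j\geq1}\frac{(1-\nu)\nu^{j-1}}n\cdot\frac{f(\C_{b,j}\cap\langle S\rangle)}4\cdot\frac{4n\nu}{(1-\nu)\Gamma j}
=\frac{\Lambda(S,\nu)}\Gamma .
\]

Now choose fairly between this coin and a coin with the known bias $-(\log c_o)/\Gamma$, flip it, and negate the result. We obtain a coin with bias
\[
v_o=1-\frac{\Lambda_o-\log c_o}{2\Gamma},\qquad\text{so that}\qquad e^{2\Gamma v_o}=e^{2\Gamma}\,c_oe^{-\Lambda_o}.
\]
The race with $\tau=2\Gamma$ on these coins draws an option with the required law.

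\subsection{Analysis of the algorithm}

\begin{theorem}\label{thm:main}
Let $\M$ be any trace monoid on $n$ letters, and let $f$ be the valuation of any Bernoulli measure on its infinite traces. The \ICA\ outputs letters $b_1,b_2,\dots$ such that the infinite trace $b_1\cdot b_2\cdots$ follows exactly this measure. Moreover:
\begin{enumerate}
\item If $f$ is given by its digits, the expected time needed to produce $b_k$ after $b_1,\dots,b_{k-1}$ is $\poly(n,\ell,k)$, whatever the past of the run.
\item If $f$ is given by its ratios, the time needed to produce $b_1,\dots,b_k$ has polynomial tails in $n,\ell,k$. This includes the uniform measure, with $(\Sigma,I)$ as the only input.
\item For $r\geq1$ and $\ew\in(0,1)$, with probability at least $1-\ew$, the first $\lceil4n^3r^2/\ew^2\rceil$ letters contain all the pieces of the infinite trace that have height at most~$r$.
\end{enumerate}
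\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chain}, the output has the law of the spelling of $P_1,P_2,\dots$. Its product is~$\xi$, which has the required law by Lemma~\ref{lem:poisson}.

One move takes polynomially many flips on average. Each flip calls the source at most once, with a geometric length $j$ of mean at most $(2m+1)^2$. Every fixed moment of $j$ is thus polynomial in~$m$. In the case of digits, Lemma~\ref{lem:source} shows that the expected cost of a flip, conditionally on everything before it, is polynomial. Summing over the flips proves point~1. In the case of ratios the same argument applies to the $\kappa$-th powers of the costs, since $(s+t)^\kappa\leq s^\kappa+t^\kappa$. This proves point~2.

For point~3, identify each piece with its downward closure. The pieces of height at most $r$ then correspond to the prefixes $Q$ that have a unique maximal piece, of height at most~$r$. Such a $Q$ has length at most~$nr$. Also $\sum_Qf(Q)\leq nr$, because this sum is the mean number of these pieces in~$\xi$.

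Take $1-\lambda=\ew/(2n^2r^2)$. By Lemma~\ref{lem:poisson}, the mean number of these pieces that belong to $\xi$ but not to $X_\lambda$ is
\[
\sum_Qf(Q)\bigl(1-\lambda^{|Q|}\bigr)\leq(nr)^2(1-\lambda)=\ew/2 .
\]
The trace $X_\lambda$ is the product of the first $|X_\lambda|$ letters of the spelling. By Lemma~\ref{lem:growth},
\[
\esp|X_\lambda|=\sum_{a,j}\lambda^jf(\C_{a,j})\leq\frac n{1-\lambda}=\frac{2n^3r^2}\ew .
\]
Two applications of Markov's inequality complete the proof.
\end{proof}

Very long runs can still proceed at a linear rate, as in~\cite{AJ}. The polynomials $\mu_S(zf)$, for all $S\subseteq\Sigma$, can be tabulated with $O(n2^n)$ operations on real numbers. After that, \eqref{eq:J} gives each move in $O(n^2)$ such operations. The Markov chain is the same, so a run may switch to this evaluation at any moment.

\section{Computational issues and perspectives}
\label{sec:persp}

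Let $G$ be a graph with vertex set~$\Sigma$, and let $I$ be the set of pairs of distinct nonadjacent vertices. The independence polynomial of $G$ is $\mathcal I_G(y)=\mu_\Sigma(-y)$. \emph{Shearer's region} $\mathcal S_G$ is the set of nonnegative vectors $g$ such that $\mathcal I_G$ has no zero in the polydisc $|y|\leq g$.

For positive~$g$, one has $g\in\mathcal S_G$ if and only if $\rho(g)>1$. Indeed, if $g\in\mathcal S_G$ then $\mu_\Sigma(zg)\neq0$ for $|z|\leq1$. Conversely, if $\rho(g)>1$, the series $\sum_x(-y)(x)$ converges absolutely on the polydisc and is the inverse of~$\mathcal I_G(y)$.

\begin{corollary}\label{cor:shearer}
Let $\alpha,\ew\in(0,1)$. Each of the following can be done with probability at least~$3/4$, in time polynomial in $1/\alpha$, $1/\ew$ and the size of the input, on all graphs.
\begin{enumerate}
\item Given a positive rational vector~$g$, correctly assert either that $g\in\mathcal S_G$ or that $(1+\alpha)g\notin\mathcal S_G$.
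\item Given a complex vector $y$ with rational real and imaginary parts, such that $(1+\alpha)|y|\in\mathcal S_G$, approximate $\mathcal I_G(y)$ with relative error~$\ew$.
\end{enumerate}
\end{corollary}

\begin{proof}
Point~1 is Theorem~\ref{thm:root} with accuracy $\alpha/10$.

For point~2, delete the vertices where $y$ vanishes, and choose a rational $g$ with $|y|\leq g\leq(1+\alpha/3)|y|$. Then $\rho(g)\geq1+\alpha/2$, so $g(\C_{a,j})\leq(1+\alpha/2)^{-j}$ by Lemma~\ref{lem:growth}. As a formal series in~$\lambda$, formula~\eqref{eq:log} has coefficients that are polynomial identities in the weights. By absolute convergence,
\[
\log\mathcal I_G(y)=-\sum_{a\in\Sigma}\sum_{j\geq1}\frac{(-1)^j}j\,y(\C_{a,j}).
\]
The terms with $j>K$ contribute at most $\ew/10$, for some $K=O(\alpha^{-1}\log(2n/(\alpha\ew)))$.

For $j\leq K$, call the source for $g$ on $(a,j)$. Record $4y(P)/g(P)$ if it returns~$P$, and $0$ otherwise. This variable has mean $y(\C_{a,j})$ and modulus at most~$4$. Averages of polynomially many copies give all these means within $\ew/(10nK)$, with probability~$7/8$. The expected time is polynomial, and we abort the computation after eight times its bound.
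\end{proof}

The dependence on the accuracy in Theorem~\ref{thm:root} is unlikely to be polynomial in $\log(1/\ew)$ for general weights, since testing membership in $\mathcal S_G$ with exponentially small $\alpha$ is \#P-hard~\cite{HSV}.

Several questions remain open. For the uniform measure given by the graph alone, we obtain polynomial tails and not a polynomial mean. We do not know whether the delay can be bounded by a polynomial in $n$ alone, nor whether a distributed protocol in the sense of~\cite{Ab} can run in polynomial time on every graph. Finally, the \BCA\ is randomized. Yin and Zhang~\cite{YZ} recently obtained deterministic counting algorithms for spin systems of unbounded degree by compressing sums of products, and one may ask whether the table of cones admits a deterministic compression too.

\end{document}
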